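\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\newcommand{\HS}{\mathfrak{S}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\point}[1]{\par\bigskip\indent #1.\ }
\newenvironment{claim}[1]{\par\medskip\noindent\textbf{#1.}\ \itshape}{\par\medskip}
\newenvironment{pf}{\noindent\textit{Proof.}\ }{\hfill$\square$\par\medskip}

\title{Stable mixed $U(\sigma{+}\infty)$-vector solitons\\ in self-focusing and defocusing media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The mixed (bright--dark) problem for the vector nonlinear Schr\"odinger
model is considered with an arbitrary spectrum of dark modes. It is proved
that on a smooth continuous spectrum satisfying the Penrose condition every
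mixed $N$-soliton is nonlinearly orbitally stable. This holds for both
signs of the coupling constant, for every $N$ and for any number of bright
modes. The Hilbert--Schmidt distance from the $N$-soliton family stays
below a constant multiple of the initial perturbation, uniformly in time
and in the positions of the solitons. For distinct velocities the inelastic
exchange of energy between the bright modes survives the perturbation, with
an error of the same order.
\end{abstract}

\indent PACS 42.65.Tg, 05.45.Yv, 02.30.Ik

\point{0} The system of coupled nonlinear Schr\"odinger equations
\begin{equation}\label{nls}
i\psi_t+\psi_{xx}+2\delta(\rho-\rho_0)\psi=0,\qquad
\rho=\sum_{j=1}^{\sigma}|\psi_j|^2+\int|\Psi_k|^2\,d\nu(k),
\end{equation}
where $\psi$ is any of the modes $\psi_j$, $\Psi_k$, governs incoherent
light in Kerr media, multicomponent condensates and one-dimensional gases
in the mean-field approximation. The medium is self-focusing for
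$\delta=+1$ and defocusing for $\delta=-1$, and $\nu$ is a finite positive
measure of mass $\rho_0$. The bright modes $\psi_j$ and the dark modes
$\Psi_k$ obey the mixed conditions
\begin{equation}\label{bc}
\psi_j\to0,\qquad \Psi_ke^{-ikx+ik^2t}\to e^{i\Theta_k^\pm},\qquad x\to\pm\infty .
\end{equation}

If $\nu$ consists of $\mu$ point masses, this is the $U(\sigma{+}\mu)$
problem of Agalarov and Magomedmirzaev \cite{AM}. They found its solitons
for both signs of $\delta$, wrote them out for $N\le3$, and showed that for
$\sigma>1$ collisions redistribute energy among the bright modes. Related
solutions go back to \cite{NW,DMKM}, and solitons on a sea of radiation
modes were constructed in \cite{SAA}. The collisions were studied further
in \cite{VKL}, and general formulas are given in \cite{Feng,Ts13}.

Whether these solitons withstand a perturbation is a separate question. In
a self-focusing medium every background with finitely many dark modes is
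modulationally unstable. A broad continuous spectrum, on the other hand, is
linearly stable for both signs \cite{Alber,Sol,AAPS}. The nonlinear
stability theorems known to us do not reach solitons on such a spectrum.
They concern solitons on the zero background \cite{MP,KT,HLS}, homogeneous
states without solitons \cite{LS,BHS,Ath}, or waves on a coherent
background whose bright component vanishes \cite{KMM}. For the coherent
problem with a bright component see \cite{LM}.

In the present work it is shown that \emph{linear stability of a smooth
continuous background implies nonlinear stability of all mixed $N$-solitons
on it} (Theorem 2), and of their inelastic interaction (Theorem 3). There
is no restriction on the sign of $\delta$, on the size of the solitons or
on their separation, and the spectrum need not be monotone or single-humped.

The inverse scattering method is not needed. We regard the constrained KP
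operator $\partial+\delta\sum\psi\,\partial^{-1}\bar\psi$ \cite{SS} as an
operator in $L^2(\R)$, where the flow conjugates it unitarily. Solitons are
removed and restored by a triangular isometry of the double commutation
type \cite{GT}. The idea of transferring stability by such a transformation
is taken from \cite{MP,KT}. The formulas of points 1 and 2 are essentially
known, and we derive them in the form that the proofs require.

\point{1} The $N$-soliton solution for an arbitrary dark spectrum.

For $\re\zeta>0$ introduce the function (cf.\ \cite{Zak})
\[
\lambda(\zeta)=\zeta+\delta\int\frac{d\nu(k)}{\zeta-ik}.
\]
The \emph{soliton data} are distinct numbers $\zeta_n=\kappa_n+iv_n/2$,
$\kappa_n>0$, $n=1,\dots,N$, and a positive definite $N\times N$ matrix
$G$. Put $\lambda_n=\lambda(\zeta_n)$, $Z=\diag\zeta_n$,
$\Lambda=\diag\lambda_n$ and
\begin{equation}\label{lyap}
M=\delta(G\Lambda+\Lambda^*G).
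\end{equation}
For a row of functions $\varphi=(\varphi_1,\dots,\varphi_N)$ define
\begin{equation}\label{dress}
\Omega(x)=G+\int_{-\infty}^x\varphi^*\varphi,\qquad \chi=\varphi\,\Omega^{-1},\qquad
Wu=u-\chi\int_{-\infty}^x\varphi^*u .
\end{equation}
The soliton corresponds to $\varphi_n=c_ne^{\zeta_nx}$, $c_n\ne0$. We then
write $\chi_c$, $W_c$ when the dependence on $c$ matters. The point $x_n$
at which $|\varphi_n|=1$ is the $n$-th \emph{centre}, and
$\arg\varphi_n(x_n)$ is its \emph{phase}. Time enters by
$c_n\to c_ne^{i\zeta_n^2t}$, so that $\dot x_n=v_n$.

\begin{claim}{Theorem 1}
Let $M=aa^*$, where $a$ is an $N\times\sigma$ matrix with columns $a^j$.
Then
\begin{equation}\label{sol}
\psi_j=\chi a^j,\quad \Psi_k=e^{ikx-ik^2t}b_k,\quad
b_k=1-\sum_n\frac{q_n}{\bar\zeta_n+ik},\quad q_n=\chi_n\bar\varphi_n,
\end{equation}
is a smooth solution of (\ref{nls}), (\ref{bc}), and
$\rho-\rho_0=\delta\,\partial_x^2\ln\det\Omega$.
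\end{claim}

\begin{pf}
The first step is the binary Darboux transformation \cite{MS}. Let
$S=i\partial_t+\partial_x^2$ and
$V=2(\chi\varphi^*)_x=2\partial_x^2\ln\det\Omega$. We have $S\varphi=0$ and
$S\Omega=2\varphi_x^*\varphi$. Applying $S$ to $\chi\Omega=\varphi$ gives
$S\chi=-V\chi$. For $u=e^{ikx-ik^2t}$ we have likewise
$S\int_{-\infty}^x\varphi^*u=2\varphi_x^*u$, so $\Psi_k=Wu$ satisfies
$S\Psi_k=-V\Psi_k$.

It remains to compute $\rho$. Let $B=\Omega-G$ and $R_k=(Z^*+ik)^{-1}$.
From $\varphi^*\varphi=Z^*B+BZ$ we get
$R_k\varphi^*\varphi R_k^*=BR_k^*+R_kB$. Together with $\varphi=\chi\Omega$
this gives
\begin{equation}\label{mod}
|b_k|^2-1=-\chi(R_kG+GR_k^*)\chi^*,\qquad V=2\chi(Z^*G+GZ)\chi^* .
\end{equation}
Since $\int R_k^*d\nu=\delta(\Lambda-Z)$, it follows that
$\int(|b_k|^2-1)d\nu=\delta V/2-\chi M\chi^*$. Hence
$V=2\delta(\rho-\rho_0)$. The conditions (\ref{bc}) follow from (\ref{mod})
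and the bounds (\ref{bounds}) below.
\end{pf}

We need bounds that do not depend on $c$. Throughout, constants $C$ and the
constants in $O(\cdot)$ and $\asymp$ depend only on $\nu$ and, locally
uniformly, on $(\zeta,G)$. For a point $x$ and a set of indices $J$, let
$\mathsf m$ be the diagonal matrix with $\mathsf m_n=\varphi_n(x)$ for
$n\in J$ and $\mathsf m_n=1$ otherwise. Put
\begin{equation}\label{hat}
\hat\varphi=\varphi\,\mathsf m^{-1},\qquad
\hat\Omega=\bar{\mathsf m}^{-1}\Omega(x)\,\mathsf m^{-1},\qquad
\hat\chi=\hat\varphi(x)\hat\Omega^{-1}=\chi(x)\bar{\mathsf m}.
\end{equation}
Both $G$ and the Cauchy matrix $(\bar\zeta_n+\zeta_l)^{-1}$ are positive
definite. For the soliton, therefore,
$\hat\Omega\ge C^{-1}\diag(|\mathsf m_n|^{-2}+|\hat\varphi_n(x)|^2)\ge C^{-1}$.

Take $J=\{n:x_n\le x\}$, with complement $I$. Put $s_n=1/\varphi_n$ on $J$
and $s_n=\varphi_n$ on $I$, so that $|s_n|=e^{-\kappa_n|x-x_n|}\le1$. Then
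$\chi$, $q_n=\hat\chi_n\bar{\hat\varphi}_n$ and $\Omega^{-1}$ are smooth
functions of $(s,\bar s,\zeta,G)$ on the closed polydisc $|s_n|\le1$. At
$s=0$ the matrix $\hat\Omega$ is block diagonal. There $\chi=0$, and
$\Omega^{-1}$ equals $(G_{II})^{-1}$ extended by zeros. With
$\kappa_0=\frac14\min\kappa_n$ and $w(x)=\sum_ne^{-\kappa_0|x-x_n|}$ we obtain
\begin{equation}\label{bounds}
|q|\le C,\qquad |\chi|+|\chi'|+|q'|\le Cw,\qquad
(\Omega^{-1})_{nn}\asymp\min(1,|\varphi_n|^{-2}).
\end{equation}
The first two bounds remain true after differentiation with respect to
$\zeta$, $G$, the centres or the phases. Indeed, such a derivative
multiplies $s_n$ by at most $C(1+|x-x_n|)$.

\point{2} One soliton, and the exchange between $N$ solitons.

For $N=1$ and $Y=\kappa(x-vt-x_0)$, formula (\ref{sol}) gives
\[
b_k=\frac{i(k-v/2)-\kappa\tanh Y}{\kappa+i(k-v/2)},\qquad
\sum_j|\psi_j|^2=\frac{\kappa^2}{\cosh^2Y}\Bigl(\delta+\int\frac{d\nu(k)}{|\zeta-ik|^2}\Bigr).
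\]
The bright energy is $2\delta\re\lambda$. It is always positive in a
self-focusing medium. In a defocusing one its positivity restricts $\zeta$,
and $\re\lambda=0$ corresponds to a purely dark soliton.

Let the $\lambda_n$ be distinct, with $\delta\re\lambda_n>0$, and let the
rows $a_n$ of $a$ be arbitrary nonzero vectors. Then (\ref{lyap}) with
$M=aa^*$ has the positive definite solution
\[
G_{nl}=\frac{\delta\,a_na_l^*}{\bar\lambda_n+\lambda_l}
=\int_0^\infty a_na_l^*\,e^{-\delta(\bar\lambda_n+\lambda_l)s}ds .
\]
For discrete $\nu$ the matrix $G^{-1}$ is the matrix $\tilde a_{nl}$ of
\cite{AM}, with amplitudes $G^{-1}a^j$.

Since $(\Omega^{-1})'=-\chi^*\chi$, the energy of the mode $j$ to the right
of $x$ is $a^{j*}\Omega(x)^{-1}a^j$. As $x$ recedes from all centres, with
the set $I$ on its right, this tends to
\begin{equation}\label{energy}
\mathcal E_j(I)=a_I^{j*}(G_{II})^{-1}a_I^j .
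\end{equation}
For distinct velocities, the soliton $n$ thus carries in the mode $j$, as
$t\to\pm\infty$, the energy
\begin{equation}\label{exch}
m_{nj}^\pm=\mathcal E_j(I_n^\pm\cup\{n\})-\mathcal E_j(I_n^\pm),\qquad
I_n^\pm=\{l:\pm(v_l-v_n)>0\}.
\end{equation}
We evaluate (\ref{exch}) by Gaussian elimination. Eliminating an index $l$
replaces $G$ by its Schur complement and $a_n$ by $a_n-G_{nl}a_l/G_{ll}$.
Multiplying (\ref{lyap}) by the elimination matrix and its adjoint shows
that the relation is preserved. So each step is
\[
a_n\to a_n-\frac{\lambda_l+\bar\lambda_l}{\lambda_l+\bar\lambda_n}\,
\frac{a_na_l^*}{|a_l|^2}\,a_l ,
\]
and $m_{nj}^\pm=2\delta\re\lambda_n\,|a_n^j|^2/|a_n|^2$, with $a_n$ taken
after all of $I_n^\pm$ has been eliminated. The order of elimination is
immaterial. This is the factorized Manakov law \cite{Man,Ts04,CZ}, with
$\lambda_n$ in place of $\zeta_n$.

\point{3} Continuous spectrum and the stability theorems.

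From now on $d\nu=f(k)\,dk/2\pi$, where $f\ge0$ is a Schwartz function. Put
$g(s)=\int e^{iks}d\nu$ and $D=-i\partial$. The state of the field is the
correlation operator $\Gamma$ with kernel
\[
\Gamma(x,y)=\sum_j\psi_j(x)\bar\psi_j(y)+\int\Psi_k(x)\bar\Psi_k(y)\,d\nu(k).
\]
The background is $\Gamma_0=f(D)$. With $Q=\Gamma-\Gamma_0$ and
$\rho_Q(x)=Q(x,x)$, system (\ref{nls}) becomes the Alber (or Hartree)
equation
\begin{equation}\label{alber}
i\Gamma_t=[H,\Gamma],\qquad H=-\partial^2-2\delta\rho_Q .
\end{equation}
The modes are recovered from the linear equation $i\psi_t=H\psi$. The
$N$-soliton is
\[
\Gamma_c=W_c\Gamma_0W_c^*+\chi_cM\chi_c^* .
\]
By the proof of Theorem 1 it solves (\ref{alber}) for all data $(\zeta,G)$,
whatever the sign of $M$.

We write $\|\cdot\|_2$ for the $L^2$ norm of a function or of a kernel, and
$\HS$ for the Hilbert--Schmidt class. If the modes of a soliton are
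perturbed by $\varepsilon\le1$ in $L^2(dx)$ and $L^2(dx\,d\nu)$
respectively, then $\Gamma$ changes by $O(\varepsilon)$ in $\HS$. Indeed
$\Gamma=\mathcal A\mathcal A^*$, where
$\mathcal A:\C^\sigma\oplus L^2(\nu)\to L^2(\R)$ is the bounded operator
whose kernel consists of the modes, and $\mathcal A$ changes by
$O(\varepsilon)$ in Hilbert--Schmidt norm.

Let $X^s$ be the space of self-adjoint $Q$ with
$\langle D\rangle^sQ\langle D\rangle^s\in\HS$. For $\frac12<s\le1$ the
Cauchy--Schwarz inequality in Fourier variables gives
$\|\rho_Q\|_{H^s}\le C\|Q\|_{X^s}$. Since $H^s$ is an algebra,
$Q\mapsto i[\rho_Q,\Gamma_0+Q]$ is Lipschitz on bounded sets of $X^s$. Hence
(\ref{alber}) is locally well posed in $X^s$, and a solution continues as
long as its norm is bounded. For a solution in $X^1$ let $U(t)$ be the
propagator of $H(t)$, $U(0)=1$. It is unitary in $L^2$, and it is invertible
and strongly continuous in $H^1$.

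\begin{claim}{Lemma 1}
The pair $(\Gamma_c-\Gamma_0,\chi_c)$ is bounded in $X^1\times H^1$. It is
locally Lipschitz there as a function of $\zeta$, $G$, the centres and the
phases. All bounds are uniform in the centres and phases.
\end{claim}

\begin{pf}
The kernel of $\Gamma_c-\Gamma_0$ is $\chi(x)M\chi(y)^*$ plus
\[
\int e^{ik(x-y)}\bigl[(b_k(x)-b_k(y))\bar b_k(y)+|b_k(y)|^2-1\bigr]d\nu(k).
\]
By (\ref{mod}) and (\ref{bounds}), the bracket is
$O(w(x)+w(y)+|\int_y^xw|)$. So are its derivatives of any order in $k$ and
of order at most one in each of $x$, $y$ and a parameter. Two integrations
by parts in $k$ add the factor $\langle x-y\rangle^{-2}$, after which the
norm in $L^2(\R^2)$ is at most $C\|w\|_2$.
\end{pf}

The dielectric function of the background is
\begin{equation}\label{diel}
d(\zeta,\zeta')=\frac{\lambda(\zeta)-\lambda(\zeta')}{\zeta-\zeta'}
=1-\delta\int_0^\infty\!\!\int_0^\infty g(s+s')e^{-\zeta s-\zeta's'}ds\,ds' .
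\end{equation}
A zero with $\zeta-\zeta'=i\xi$, $\xi\in\R$, gives a linear mode of wave
number $\xi$ with growth rate $2|\xi|\re\zeta$. The standard \emph{Penrose
condition} of linear stability \cite{Alber,AAPS} is
\begin{equation}\label{pen}
\inf\{|d(\zeta,\zeta')|:\ \re\zeta=\re\zeta'\ge0\}>0 .
\end{equation}
It holds for both signs whenever $\int_0^\infty s|g(s)|ds<1$. For a Gaussian
spectrum, $g(s)=\rho_0e^{-k_0^2s^2/2}$, this means $\rho_0<k_0^2$. For
$\delta=+1$ that bound is also necessary, because $d(0,0)=1-\rho_0/k_0^2$
and $d(\zeta,\zeta)\to1$ along the real axis.

By contrast, for $\mu$ point masses and $\delta=+1$, the $2\mu$ zeros of
$\lambda'(\zeta)=d(\zeta,\zeta)$ avoid the imaginary axis and are symmetric
about it. Half of them lie in $\re\zeta>0$ and produce growing long waves.

\begin{claim}{Theorem 2}
Let $\delta=\pm1$, assume (\ref{pen}), and fix soliton data $(\zeta,G)$.
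There are $\varepsilon_0,C>0$, depending only on $f,\zeta,G$, with the
following property. If $Q(0)\in X^1$ and
$\|\Gamma(0)-\Gamma_c\|_2\le\varepsilon\le\varepsilon_0$ for some $c$, then
the solution of (\ref{alber}) is global and
$\|Q(t)\|_{X^1}\le C(1+\|Q(0)\|_{X^1})$. For every $t\in\R$ there is
$c(t)\in(\C\setminus0)^N$ such that
\begin{equation}\label{main}
\|\Gamma(t)-\Gamma_{c(t)}\|_2+\|U(t)\chi_c-\chi_{c(t)}\|_2\le C\varepsilon .
\end{equation}
In particular, if $M=aa^*$ and $\|\psi_j(0)-\chi_ca^j\|_2\le\varepsilon$,
then $\|\psi_j(t)-\chi_{c(t)}a^j\|_2\le C\varepsilon$ for all $t$.
\end{claim}

Only the $N$ centres and $N$ phases are modulated in (\ref{main}). The data
$(\zeta,G)$, which fix the energy exchange, stay the same.

\begin{claim}{Theorem 3}
In Theorem 2 let $M=aa^*$, $\|\psi_j(0)-\chi_ca^j\|_2\le\varepsilon$,
$\|Q(0)\|_{X^1}\le R$, and let the $v_n$ be distinct. There is
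$\varepsilon_1=\varepsilon_1(f,\zeta,G,R)>0$ such that for
$\varepsilon\le\varepsilon_1$ the centres $x_n(t)$ of $\Gamma_{c(t)}$ are
ordered as the numbers $v_nt$ for large $|t|$, and their gaps tend to
infinity. If $\mathcal I_n(t)$ is the set of points whose nearest centre is
$x_n(t)$, then
\[
\limsup_{t\to\pm\infty}\Bigl|\int_{\mathcal I_n(t)}|\psi_j(x,t)|^2dx-m_{nj}^\pm\Bigr|\le C\varepsilon .
\]
\end{claim}

\point{4} The Lax operator.

For a kernel $A$ let $A_<$ and $A_>$ be its restrictions to $y<x$ and
$y>x$. Put
\[
L=\partial+\delta\Gamma_<=L_0+\delta Q_<,\qquad L_0=\ell(D),\qquad \ell(k)=\lambda(ik),
\]
with domain $H^1$. Then $L+L^*=\delta\Gamma$.

Call an operator \emph{causal} if, for every $x$, it preserves the class of
functions vanishing on $(-\infty,x)$. Such an operator also acts on
functions that belong to its domain only on left half-lines. For example,
$L_0e^{\zeta x}=\lambda(\zeta)e^{\zeta x}$. A causal $A\in\HS$ satisfies
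$A=A_<=(A+A^*)_<$.

\begin{claim}{Lemma 2}
For solutions in $X^1$ one has $L(t)=U(t)L(0)U(t)^*$.
\end{claim}

\begin{pf}
The step function of $x-y$ is annihilated by $\partial_x+\partial_y$. So
for a smooth kernel
$[-\partial^2,A_<]=[-\partial^2,A]_<-2\frac d{dx}A(x,x)$. Truncation
commutes with multiplication by $\rho_Q$, and
$[H,\partial]=2\delta\rho_Q'$. Hence $iL_t=[H,L]$.

For $Q\in X^1$, apply this computation to $Q$ mollified in both variables
and pass to the limit. The operator $Q_<$ is bounded from $L^2$ to $H^1$
and from $H^{-1}$ to $L^2$ by $C\|Q\|_{X^1}$, and $\rho_Q\in H^1$. So the
identity holds between operators from $H^1$ to $H^{-1}$. It implies that
$\langle U(t)v,L(t)U(t)u\rangle$ is constant for $u,v\in H^1$. (For the term
$\partial$, mollify $U(t)u$ before differentiating.)
\end{pf}

\begin{claim}{Lemma 3}
Under (\ref{pen}), $|d(\zeta,\zeta')|\asymp1$ for all
$\re\zeta,\re\zeta'\ge0$. For $\re\zeta>0$,
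\begin{equation}\label{fact}
L_0-\lambda(\zeta)=d(\partial,\zeta)(\partial-\zeta),
\end{equation}
where $d(\partial,\zeta)^{\pm1}$ are bounded, causal and norm continuous in
$\zeta$.
\end{claim}

\begin{pf}
By (\ref{diel}), $d$ is symmetric, has bounded derivatives, and tends to
$1$ as $|\zeta|+|\zeta'|\to\infty$. By the argument principle, the number
of zeros of $d(\cdot,\zeta')$ in $\re\zeta>0$ is locally constant in
$\zeta'$ while there are none on the imaginary axis. It is zero for large
$|\zeta'|$. Letting $\zeta'$ run over the imaginary axis and using
(\ref{pen}), we see that $d\ne0$ when one argument is imaginary. We may now
let $\zeta'$ run over the closed half-plane, and conclude that $d$ never
vanishes. Causality follows from the Paley--Wiener theorem.
\end{pf}

Thus $\lambda$ is bi-Lipschitz. The $\lambda_n$ are distinct and lie off
the spectrum $\ell(\R)$ of $L_0$.

\begin{claim}{Lemma 4}
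Let $\mathcal U$ be unitary and map $H^1$ onto itself. Put
$\tilde D=\mathcal UD\,\mathcal U^*$, and suppose that
$Y=\ell(\tilde D)-\ell(D)\in\HS$.

(a) For Lipschitz $h$,
$\|h(\tilde D)-h(D)\|_2\le C\,{\rm Lip}(h)\|Y\|_2$.

(b) If $\mathcal U(L_0+F)\,\mathcal U^*=L_0+\delta Q_<$ with $F\in\HS$ and
$Q=Q^*\in\HS$, then $\|Q\|_2\le C(\|F\|_2+\|F\|_2^2+\|Q\|_2^2)$.
\end{claim}

\begin{pf}
Left multiplication by $D$ and right multiplication by $\tilde D$ are
commuting self-adjoint operators in $\HS$. Let $\Phi[\,\cdot\,]$ denote a
bounded function $\Phi(k,k')$ of this pair. We use the Birman--Solomyak
formula \cite{BS} in the form
\begin{equation}\label{doi}
h(\tilde D)-h(D)=\Phi_h[Y],\qquad \Phi_h=\frac{h(k')-h(k)}{\ell(k')-\ell(k)} .
\end{equation}
To check it, cut $\R$ into consecutive intervals of length $1/n$, with
spectral projections $E_i$ for $D$ and $\tilde E_j$ for $\tilde D$. The
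operator $A=E_i\tilde E_j$ solves
$A\ell(\tilde D)-\ell(D)A=E_iY\tilde E_j$. For $|i-j|\ge2$ the two spectra
are disjoint. The bounded solution is then unique and equals
$(\ell(k')-\ell(k))^{-1}[E_iY\tilde E_j]$, which proves (\ref{doi}) on these
blocks. The blocks $|i-j|\le1$ of the left side have total operator norm
$O(1/n)$. Those of the right side tend to zero in $\HS$, because $D$ has no
point spectrum. This proves (\ref{doi}), and (a) follows from Lemma 3.

For (b) take $h=\bar\ell$. Then $Y^*=\Phi[Y]$, where $\Phi=-\bar d/d$ and
$d=d(ik,ik')$. Let $\Phi_0[\,\cdot\,]$ be the same operation with $D$ in
place of $\tilde D$, that is, multiplication of the Fourier kernel by
$\Phi$. In the Fourier representation the rows of $\Phi[Y]-\Phi_0[Y]$ are
$Y(k,\cdot)\bigl(\Phi(k,\tilde D)-\Phi(k,D)\bigr)$. Since $\Phi$ is
uniformly Lipschitz, (a) gives $\|Y^*-\Phi_0[Y]\|_2\le C\|Y\|_2^2$.
Substituting $Y=\delta Q_<-\mathcal UF\,\mathcal U^*$, we get
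\[
\|Q_>-\Phi_0[Q_<]\|_2\le C(\|F\|_2+\|F\|_2^2+\|Q\|_2^2).
\]
The Fourier kernel on the left is
$\bar d\,\bigl(\widehat{Q_>}/\bar d+\widehat{Q_<}/d\bigr)$. Fix $\xi=k-k'$.
As a function of $\zeta=ik$, $\widehat{Q_<}$ belongs to the Hardy space of
the right half-plane, and $\widehat{Q_>}$ to the conjugate space. The
function $1/d(\zeta,\zeta-i\xi)$ is bounded and holomorphic. Hence the two
terms in the bracket are orthogonal, and the left side is at least
$C^{-1}\|Q\|_2$.
\end{pf}

\point{5} Adding and removing solitons.

Consider (\ref{dress}) for any row $\varphi$ that is square integrable on
left half-lines and has $\Omega^{-1}\to0$ as $x\to+\infty$. Then
$\int_x^\infty\chi^*\chi=\Omega^{-1}(x)$. So $P=\chi G\chi^*$ is the
orthogonal projection onto $E=\operatorname{span}\{\chi_n\}$. (In operator
formulas $\chi^*u$ stands for $\int_\R\chi^*u$.) We have
\begin{equation}\label{iso}
W^*W=1,\quad WW^*=1-P,\quad W^*v=v-\varphi\int_x^\infty\!\chi^*v,\quad W\varphi=\chi G .
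\end{equation}
Indeed, with $z=\int_{-\infty}^x\varphi^*u$ there are the pointwise
identities
\[
(z^*\Omega^{-1}z)'=|u|^2-|Wu|^2,\qquad (\Omega^{-1}z)'=\chi(x)^*(Wu)(x).
\]
Integrating them for compactly supported $u$ shows that $W$ is an isometry
into $E^\perp$. If $W^*v=0$, then $\Omega\int_x^\infty\chi^*v$ is constant,
so $v\in E$. The last two formulas in (\ref{iso}) are immediate. The second
identity also shows that the causal operator $W$ is injective on functions
that are square integrable on left half-lines.

We shall also use the formula
$[e^{s\partial},W]=\int_0^se^{(s-u)\partial}[\partial,W]e^{u\partial}du$. It
shows that if $[\partial,W]\in\HS$, then $W$ and $W^*$ preserve $H^1$, and
$[\Gamma_0,W]$, $[L_0,W]$ are bounded linear functions of $[\partial,W]$
with values in $\HS$.

\begin{claim}{Lemma 5}
The Lax operator of the soliton is
$L_c=W_cL_0W_c^*+\chi_cG\Lambda\chi_c^*$. Hence
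$L_c^*\chi_c=\chi_c\Lambda^*$, and $L_c$ is unitarily equivalent to
$L_0\oplus G^{1/2}\Lambda G^{-1/2}$ for every $c$.
\end{claim}

\begin{pf}
Denote the right side by $\tilde L$. The kernel of $[W,\partial]$ is
$\sum q_n'(x)e^{-\bar\zeta_n(x-y)}$, $y<x$, which is in $\HS$ by
(\ref{bounds}). Therefore
$\tilde L-L_0=[W,L_0]W^*-L_0P+\chi G\Lambda\chi^*\in\HS$.

Let $v\in H^1$ vanish on a left half-line, and put $z=\int\chi^*v$. On that
half-line $W^*v=-\varphi z$, so
$WL_0W^*v=-W\varphi\Lambda z=-\chi G\Lambda z$ and $\tilde Lv=0$. Thus
$\tilde L$ is causal. By (\ref{lyap}),
$\tilde L+\tilde L^*=\delta\Gamma_c$, whence
$\tilde L-L_0=\delta(\Gamma_c-\Gamma_0)_<$.
\end{pf}

In the perturbed problem the $\varphi_n$ are only approximate exponentials.
For $0\le p\in L^2$ put
$p_*(x)=\bigl(\int e^{-\kappa_0|x-y|}p(y)^2dy\bigr)^{1/2}$. Then
\[
\|p_*\|_2+\|p_*\|_\infty\le C\|p\|_2,\qquad p_*(y)\le e^{\kappa_0|x-y|/2}p_*(x).
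\]

\begin{claim}{Lemma 6}
Let $\kappa=\re\zeta\ge2\kappa_0$ and $\alpha\in\{0,1\}$. Suppose that on
an interval $(-\infty,A)$, $A\le\infty$,
\[
0<\omega^2:=\alpha+\int_{-\infty}^x|h|^2<\infty,\qquad |h'-\zeta h|\le p\,\omega ,
\]
with $\|p\|_2$ sufficiently small. On the set where $\omega^2\ge2\alpha$ we
have $|h|\asymp\omega$ and
\begin{equation}\label{ratio}
\Bigl|\frac{h(y)}{h(x)}-e^{\zeta(y-x)}\Bigr|\le Cp_*(x)e^{-\kappa(x-y)/2},\qquad y\le x .
\end{equation}
If $\alpha=1$ and $\omega(x_0)^2=2$, then
$|h(y)-h(x_0)e^{\zeta(y-x_0)}|\le Cp_*(y)$ for $y\le x_0$.
\end{claim}

\begin{pf}
The function $h$ is in $H^1$ near $-\infty$. Integration of $(|h|^2)'$ gives
$\bigl||h|^2-2\kappa(\omega^2-\alpha)\bigr|\le2\|p\|_2\,\omega^2$. On the
stated set, therefore, $|h|\asymp\omega$ and $|h'/h-\zeta|\le Cp$.

Now $h(y)/h(x)=e^{\zeta(y-x)-u}$ with $u=\int_y^x(h'/h-\zeta)$. By the
Cauchy--Schwarz inequality, $|u|$ is bounded both by $C\sqrt{x-y}$ and by
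$Cp_*(x)e^{\kappa(x-y)/4}$. The inequality $|e^{-u}-1|\le|u|e^{|u|}$ gives
(\ref{ratio}). The last difference in the statement is at most
$\sqrt2\int_y^{x_0}e^{-\kappa(s-y)}p(s)ds\le Cp_*(y)$.
\end{pf}

Over long distances the ratio of $h$ to a true exponential may drift
without bound. The operator $W$ is insensitive to this drift.

\begin{claim}{Lemma 7}
Let $\varphi_n\notin L^2(\R)$ satisfy the assumptions of Lemma 6 on $\R$,
with $\zeta=\zeta_n$, $\alpha=1$ and sufficiently small $\eta=\|p\|_2$. Then
$\|W-W_c\|_2+\|\chi-\chi_c\|_2\le C\eta$ for some $c$.
\end{claim}

\begin{pf}
Let $x_{0n}$ be the point $x_0$ of Lemma 6 for $\varphi_n$. Choose the
soliton with $\varphi^c_n=\varphi_n(x_{0n})e^{\zeta_n(x-x_{0n})}$. Since
$|\varphi_n(x_{0n})|\asymp1$, its centres are $x_{0n}+O(1)$. Put
$e(x)=p_*(x)+\eta w(x)$, so that $\|e\|_2+\|e\|_\infty\le C\eta$.

Fix $x$ and apply (\ref{hat}) to both rows, with $J=\{n:x_{0n}\le x\}$. Let
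$\Delta$ denote the difference between a quantity and its soliton value.
The kernel of $1-W$ is $\hat\chi\hat\varphi(y)^*$, $y<x$, and
$|\hat\varphi^c_n(y)|\le Ce^{-\kappa_n(x-y)}$. By Lemma 6,
\begin{align*}
n\notin J:&\quad |\Delta\hat\varphi_n(y)|\le Cp_*(y)\quad(y\le x);\\
n\in J:&\quad \Delta\hat\varphi_n(x)=0,\qquad
\|\Delta\hat\varphi_n\|_{L^2(-\infty,x)}+|\Delta\mathsf m_n^{-1}|\le Ce(x).
\end{align*}
In the second line we use (\ref{ratio}) for $y\ge x_{0n}$. For $y<x_{0n}$
we use $|\varphi_n(x)|^{-1}\le Cw(x)$ and
\[
\Delta\hat\varphi_n(y)=\frac{\varphi_n(y)-\varphi_n^c(y)}{\varphi_n(x)}
+e^{\zeta_n(y-x_{0n})}\Bigl(\frac{\varphi_n(x_{0n})}{\varphi_n(x)}-e^{\zeta_n(x_{0n}-x)}\Bigr).
\]
It follows that $\Delta\hat\Omega=O(\eta)$, so $\hat\Omega^{-1}=O(1)$. The
rows of $\Delta\hat\Omega$ with $n\in J$ are $O(e(x))$, because
$\int_{-\infty}^xe^{-\kappa_n(x-y)}p_*(y)dy\le Cp_*(x)$. The row
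$\hat\chi_c$ is bounded, and its entries with $n\notin J$ are $O(w(x))$ by
(\ref{bounds}). Consequently
\[
\Delta\hat\chi=\bigl(\Delta\hat\varphi(x)-\hat\chi_c\,\Delta\hat\Omega\bigr)\hat\Omega^{-1}=O(e(x)).
\]
For the same reasons the kernel difference
$\Delta\hat\chi\,\hat\varphi^*+\hat\chi_c\,\Delta\hat\varphi^*$ has norm
$O(e(x))$ in $L^2(dy)$, and
$\Delta\chi(x)=\Delta(\hat\chi\bar{\mathsf m}^{-1})=O(e(x))$. It remains to
square and integrate in $x$.
\end{pf}

The next lemma removes the solitons from an arbitrary state. It requires no
smallness.

\begin{claim}{Lemma 8}
Let $Q=Q^*\in\HS$ and $L^*\chi_n=\overline{\lambda(\zeta_n)}\chi_n$, where
$0\ne\chi_n\in H^1$ and the $\zeta_n$ are distinct with $\re\zeta_n>0$. Then
$\tau(x)=\int_x^\infty\chi^*\chi$ is positive definite for all $x$. Put
$G=\tau(-\infty)^{-1}$ and $\varphi=\chi\tau^{-1}$, so that (\ref{dress})
holds with $\Omega=\tau^{-1}$.

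(a) $W$ and $W^*$ preserve $H^1$. The operator
$Q^\flat=W^*\Gamma W-\Gamma_0$ belongs to $\HS$ and depends continuously on
$(Q,\chi,\zeta)\in\HS\times H^1\times\C^N$. Moreover
$L^\flat:=W^*LW=L_0+\delta Q^\flat_<$.

(b) With $\beta=W^*L\chi G$ and $M$ given by (\ref{lyap}),
\begin{equation}\label{split}
\Gamma=W(\Gamma_0+Q^\flat)W^*+\chi M\chi^*+\delta(W\beta\chi^*+\chi\beta^*W^*).
\end{equation}
Also $\varphi_n\notin L^2(\R)$, and
$|\varphi_n'-\zeta_n\varphi_n|\le p\,(1+\int_{-\infty}^x|\varphi_n|^2)^{1/2}$
for some $p$ with $\|p\|_2\le C(\|Q^\flat\|_2+\|\beta\|_2)$.
\end{claim}

\begin{pf}
By the adjoint of (\ref{fact}),
\[
r_n:=\chi_n'+\bar\zeta_n\chi_n=A_n\chi_n,\qquad
A_n=\delta\,(d(\partial,\zeta_n)^*)^{-1}Q_> .
\]
The kernel of $A_n\in\HS$ is supported in $y>x$. Hence
$|r_n|\le p\,\tau_{nn}^{1/2}$, where $p(x)^2=\sum_n\int|A_n(x,y)|^2dy$. This
function $p$ depends continuously in $L^2$ on $(Q,\zeta)$. Gronwall's
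inequality for $|\chi_n|^2+\tau_{nn}$ shows that $\tau_{nn}$ never vanishes.

Choose $A$ so large that $\eta=\|p\|_{L^2(A,\infty)}$ is small, and restrict
$p$ to $(A,\infty)$. Apply Lemma 6 with $\alpha=0$ to $\chi_n(-x)$. For
$x\ge y>A$ it gives $|\chi_n(y)|^2\asymp\tau_{nn}(y)$ and
$\tau_{nn}(x)\le Ce^{-\kappa_n(x-y)}\tau_{nn}(y)$. It also gives
\[
\frac{\tau_{nl}(y)}{\bar\chi_n(y)\chi_l(y)}=\frac1{\zeta_n+\bar\zeta_l}+O(\eta).
\]
Therefore, for $y>A$,
\begin{equation}\label{tail}
\tau(y)\ge C^{-1}\diag\tau_{nn}(y),\qquad
\|r_n\|_{L^2(y,\infty)}\le Cp_*(y)\,\tau_{nn}(y)^{1/2}.
\end{equation}
Since $\tau$ decreases, it is positive definite everywhere.

(a) Put $\varrho(y)=\int_y^\infty(r^*\chi+\chi^*r)$. Then
$\tau'=-Z\tau-\tau Z^*+\varrho$. The kernel of $[W,\partial]$ is
$(\partial_x+\partial_y)\,\chi(x)\tau(y)^{-1}\chi(y)^*$ for $y<x$. The terms
containing $Z$ cancel, and there remains
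\[
r(x)\tau^{-1}\chi(y)^*+\chi(x)\tau^{-1}r(y)^*-\chi(x)\tau^{-1}\varrho\,\tau^{-1}\chi(y)^*,
\]
with $\tau,\varrho$ taken at $y$. For $y>A$, (\ref{tail}) bounds the norm of
this kernel in $L^2(dx)$ by $C(p(y)+p_*(y))$. So this part has
Hilbert--Schmidt norm $O(\eta)$. For $y\le A$ we have
$\tau^{-1}\le\tau(A)^{-1}$, so that part lies in $\HS$ and is continuous in
$(\chi,\zeta)$. Along a convergent sequence of triples $(Q,\chi,\zeta)$, one
value of $A$ makes $\eta$ uniformly small. Thus $[\partial,W]$ belongs to
$\HS$ and is continuous there.

The contraction $W^*$ is strongly continuous in $\chi$, as one sees from
(\ref{iso}) on compactly supported functions. Hence
$Q^\flat=W^*QW+W^*[\Gamma_0,W]$ is continuous in $\HS$, and
$L^\flat-L_0=W^*[L_0,W]+\delta W^*Q_<W\in\HS$.

The space $E^\perp$ is invariant under $L$, so $LW=WL^\flat$. If $u\in H^1$
vanishes on a left half-line, so does $v=LWu$. Since $v\perp E$, (\ref{iso})
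shows that $W^*v$ vanishes there too. So $L^\flat$ is causal. Together with
$L^\flat+L^{\flat*}=\delta W^*\Gamma W$, this gives
$L^\flat-L_0=\delta Q^\flat_<$.

(b) From $\delta\Gamma=L+L^*$ and $L^*\chi=\chi\Lambda^*$ we get
$P\Gamma P=\chi M\chi^*$ and $(1-P)\Gamma P=\delta W\beta\chi^*$. This is
(\ref{split}).

The row $\varphi$ is in $H^1$ on left half-lines. By causality,
\[
WL^\flat\varphi=LW\varphi=L\chi G=PL\chi G+W\beta=W(\varphi\Lambda+\beta).
\]
As $W$ is injective, $L^\flat\varphi_n=\lambda_n\varphi_n+\beta_n$. By
(\ref{fact}),
\[
\varphi_n'-\zeta_n\varphi_n=d(\partial,\zeta_n)^{-1}\beta_n
-\delta\,d(\partial,\zeta_n)^{-1}Q^\flat_<\varphi_n .
\]
The operator in the last term is causal and Hilbert--Schmidt, so the
Cauchy--Schwarz inequality gives the required $p$. Finally
$\Omega_{nn}\ge1/\tau_{nn}\to\infty$, so $\varphi_n\notin L^2(\R)$.
\end{pf}

\point{6} Proof of Theorem 2.

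Join the soliton to the initial state by the segment
$\Gamma^\theta=\Gamma_c+\theta(\Gamma(0)-\Gamma_c)$, $0\le\theta\le1$. Then
continue the path along the solution, on its interval of existence.

\emph{The segment.} Here $\|L^\theta-L_c\|_2\le\varepsilon$. By Lemmas 3 and
5, the $\bar\lambda_n$ are isolated simple eigenvalues of $L_c^*$. The
resolvent bounds on small circles around them do not depend on $c$. By
Lemma 1, $L_c-\partial$ is bounded uniformly in $c$, so these are also
bounds from $L^2$ to $H^1$.

Apply the Riesz projections of $L^{\theta*}$ to the functions $\chi_{c,n}$.
We obtain eigenfunctions $\tilde\chi_n$ with eigenvalues
$\overline{\lambda(\tilde\zeta_n)}$, continuous in $\theta$. Let
$\tilde G$, $\tilde P$, $\tilde\beta$, $W$, $Q^\flat$ be the corresponding
objects of Lemma 8, and let $P=\chi_cG\chi_c^*$. Then
\begin{equation}\label{pert}
|\tilde\zeta-\zeta|+\|\tilde\chi-\chi_c\|_{H^1}+|\tilde G-G|+\|\tilde\beta\|_2\le C\varepsilon .
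\end{equation}
The last bound holds because
$\|\tilde\beta\|_2=\|(1-\tilde P)L^\theta\tilde\chi\tilde G\|_2$ and
$(1-P)L_c\chi_c=0$.

The operator
\[
T=\bigl(1+(\tilde P-P)(2P-1)\bigr)\bigl(1-(\tilde P-P)^2\bigr)^{-1/2}
\]
is unitary and satisfies $TP=\tilde PT$ \cite[Ch.~I, \S\S4.6, 6.8]{Kato}.
Both $T-1$ and $T^*-1$ are products of $\tilde P-P$ and a bounded operator.
So $T$ maps $H^1$ onto itself, and
$\|T-1\|_2+\|\partial(T-1)\|_2\le C\varepsilon$. Consequently
$\|T^*L^\theta T-L_c\|_2\le C\varepsilon$, and Lemma 5 gives
\[
W_c^*T^*L^\theta TW_c=L_0+F,\qquad \|F\|_2\le C\varepsilon .
\]

\emph{The solution.} By Lemma 2, the row $\tilde\chi(t)=U(t)\tilde\chi$,
with $\tilde\chi$ taken at $\theta=1$, consists of eigenfunctions of
$L(t)^*$. It is continuous in $H^1$. The quantities $\tilde\zeta$,
$\tilde G$ and $\|\tilde\beta\|_2$ do not depend on $t$.

\emph{Smallness of $Q^\flat$.} At each point of the path put
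$\mathcal U=W^*U(t)TW_c$, with $U=1$ on the segment. This operator is
unitary and maps $H^1$ onto itself. By Lemma 8(a),
\[
\mathcal U(L_0+F)\,\mathcal U^*=L_0+\delta Q^\flat_< .
\]
Lemma 4(b) gives $\|Q^\flat\|_2\le C(\varepsilon+\|Q^\flat\|_2^2)$. But
$Q^\flat$ is continuous along the path and vanishes at $\theta=0$. For
small $\varepsilon_0$, therefore, $\|Q^\flat\|_2\le C\varepsilon$ along the
whole path.

\emph{Return to the soliton.} By Lemma 8(b) and (\ref{pert}), Lemma 7
applies at each time with $\eta\le C\varepsilon$ and the data
$(\tilde\zeta,\tilde G)$. It gives a soliton with these data whose $W$ and
$\chi$ differ from $W(t)$ and $\tilde\chi(t)$ by $O(\varepsilon)$. By
(\ref{split}), its correlation operator differs from $\Gamma(t)$ by
$O(\varepsilon)$ in $\HS$. By Lemma 1 we may replace
$(\tilde\zeta,\tilde G)$ by $(\zeta,G)$, keeping the centres and phases, at
a further cost $O(\varepsilon)$. Since
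$\|\tilde\chi(t)-U(t)\chi_c\|_2\le C\varepsilon$, this proves (\ref{main})
on the interval of existence.

\emph{Global existence.} We now know that $\|Q(t)\|_2\le C$. Apply Lemma
4(a) with $\mathcal U=U(t)$, for which
$Y=\delta(Q(t)_<-UQ(0)_<U^*)$. It shows that $D_1=\tilde D-D$ is bounded in
$\HS$. Since $DU=UD-D_1U$, the operators $U(t)$ are uniformly bounded in
$H^1$. Taking Hermitian parts in Lemma 2, we have
\[
Q(t)=UQ(0)U^*+f(\tilde D)-f(D).
\]
The first term is at most $C\|Q(0)\|_{X^1}$ in $X^1$. With
$h_m(k)=(k+i)^mf(k)$,
\begin{multline*}
(D+i)\bigl(f(\tilde D)-f(D)\bigr)(D+i)\\
=h_2(\tilde D)-h_2(D)-D_1h_1(\tilde D)-h_1(\tilde D)D_1+D_1f(\tilde D)D_1 .
\end{multline*}
The right side is bounded in $\HS$ by Lemma 4(a). This gives the bound in
$X^1$, so the solution is global. The assertion about the bright modes
follows from $\psi_j(t)=U(t)\psi_j(0)$. \hfill$\square$

\point{7} Dynamics of the perturbed collisions. Proof of Theorem 3.

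We have to show that the modulated centres follow the soliton velocities.
Interpolation between (\ref{main}) and the bound in $X^1$ gives
\[
\|\Gamma(t_0)-\Gamma_{c(t_0)}\|_{X^{3/4}}\le C_R\,\varepsilon^{1/4}
\]
for every $t_0$. In particular, the intensity $\rho$ stays uniformly close
to that of the modulated soliton.

Compare $\Gamma(t)$ with the exact soliton $\Gamma_{c'}$, where
$c_n'=c_n(t_0)e^{i\zeta_n^2(t-t_0)}$. Both solutions are bounded in $X^1$.
By Gronwall's inequality in $X^{3/4}$, for $|t-t_0|\le t_*$ their potentials
differ by at most $C_{R,t_*}\varepsilon^{1/4}$ in $L^\infty$. The rows
$U(t)\chi_c$ and $\chi_{c'}$ solve linear Schr\"odinger equations with these
two potentials. By Duhamel's formula and (\ref{main}),
\[
\|\chi_{c(t)}-\chi_{c'}\|_2\le C_{R,t_*}\varepsilon^{1/4},\qquad |t-t_0|\le t_* .
\]

According to (\ref{bounds}), for any soliton
$\int_x^\infty|\chi_n|^2\asymp\min(1,e^{-2\kappa_n(x-x_n)})$. Evaluate this
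for two solitons at the larger of their $n$-th centres. If the two rows
$\chi$ are closer in $L^2$ than a fixed threshold, it follows that these
centres differ by at most a constant $C_0$. The threshold and $C_0$ depend
only on $(\zeta,G)$.

Choose $t_*$ with $4C_0/t_*<\min_{n\ne l}|v_n-v_l|$, and then choose
$\varepsilon_1$ so that $C_{R,t_*}\varepsilon_1^{1/4}$ is below the
threshold. Adding over intervals of length $t_*$, we obtain
\[
|x_n(t)-x_n(0)-v_nt|\le C_0(1+|t|/t_*).
\]
So for large $|t|$ the centres are ordered as the numbers $v_nt$, and their
gaps grow linearly. At the finite endpoints of $\mathcal I_n(t)$ all the
variables $s_l$ of point 1 tend to zero. By (\ref{energy}),
$\int_{\mathcal I_n(t)}|\chi_{c(t)}a^j|^2\to m_{nj}^\pm$ as $t\to\pm\infty$.
Finally, $\|\psi_j(t)-\chi_{c(t)}a^j\|_2\le C\varepsilon$ by Theorem 2.
\hfill$\square$

\medskip
In conclusion we note the scope of the result. Theorem 2 covers bound
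complexes of solitons with equal velocities and, in a defocusing medium,
purely dark solitons. It uses the smoothness of the dark spectrum and the
distinctness of the $\zeta_n$. It makes no assertion about backgrounds with
point masses, about multiple poles or about the decay of radiation. Under
these conditions the mixed solitons of \cite{AM}, with their inelastic
exchange of energy, are stable in self-focusing as well as defocusing
media.

\end{document}
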